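\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,booktabs,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.1em,itemsep=2pt}
\newcommand{\parhead}[1]{\par\smallskip\noindent\textit{#1}\enspace}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\CS}{\mathrm{CS}}

\title[How fair can a draft of chores be?]{How fair can a draft of chores be?\texorpdfstring{\\}{ }The optimal ratio of ordinal chore division and scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
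\subjclass[2020]{91B32, 90B35, 68W25}
\keywords{Fair division, chores, picking sequences, maximin share, anyprice share, ordinal scheduling}

\begin{document}
\begin{abstract}
Agents divide chores by picking them one at a time, in an order that is fixed before their costs are known. We ask what multiple of the maximin share the best order can guarantee. This is also the best ratio for scheduling jobs on identical machines when only the ranking of their sizes is known. The lower bound $3/2$ dates from 1996. The best upper bound, due to Feige and Huang, is $8/5$, and their computations suggest $1.543$.

We prove that the optimal ratio is $1.526\ldots$: the ratio $1.527$ is attainable for every number $n$ of agents, and $1.526$ is unattainable for every $n\ge7000$. For the chore share of Feige and Huang we find the optimal ratio in closed form; it is $(15-\sqrt{33})/6=1.5425\ldots$. As $n\to\infty$, both guarantees extend to arbitrary entitlements, with the anyprice share in place of the maximin share; the previous bound was $1.733$. The lower bound charges each agent for the heights of a walk read from the end of the order, and compares the charges with a fixed budget. No computer search is needed.
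\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Doctors sharing night shifts and lecturers sharing courses can settle the matter by a \emph{draft}: a list of names is announced, and each person, when called, takes the least unpleasant task still on offer. Nobody has to say how unpleasant a task is. The price of this simplicity is that one list must serve for all possible costs. How high is that price?

\parhead{Shares.} The standard benchmark is the \emph{maximin share} (MMS)~\cite{Budish}. For chores it is the cost of the worst bundle when the agent herself splits the chores into $n$ bundles as evenly as she can. For unequal entitlements one uses the \emph{anyprice share} (APS)~\cite{BEF}. The \emph{chore share} (CS)~\cite{FH} is an explicit lower bound on both, and hence a more demanding benchmark.

\parhead{Ordinal scheduling.} Liu, Sidney and van Vliet~\cite{LSV} studied how well the makespan on $n$ identical machines can be approximated by an algorithm that sees the jobs sorted by size but never sees the sizes. This is the MMS problem for drafts in another language. So is the MMS problem for arbitrary deterministic algorithms that receive only the agents' rankings of the chores, studied by Aziz, Li and Wu~\cite{ALW}; see Remark~\ref{rem:ordinal}.

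\parhead{The question.} Let $\rho_n$ be the least number such that, for every number of chores, some picking order guarantees each of $n$ agents a cost of at most $\rho_n$ times her MMS. Define $\gamma_n$ in the same way for the chore share. It was known that
\[
3/2\le\sup_n\rho_n\le\sup_n\gamma_n\le8/5 .
\]
What are the two constants? In particular, is $3/2$ attainable?

\subsection*{Results at a glance}
Put $\gamma=(15-\sqrt{33})/6=1.54257\ldots$. Table~\ref{tab:results} compares the new bounds with the old ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
share & entitlements & known range & this paper & reference\\
\midrule
MMS, APS & equal, worst $n$ & $[1.5,\,1.6]$ & $(1.526,\,1.527]$ & Thms.~\ref{thm:lower}, \ref{thm:upper}\\
CS & equal, worst $n$ & $[1.5,\,1.6]$ & exactly $\gamma$ & Thm.~\ref{thm:cs}\\
\midrule
APS & arbitrary, $n\to\infty$ & $[1.5,\,1.733]$ & $[1.526,\,1.527]$ & Thms.~\ref{thm:lower}, \ref{thm:weights}\\
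CS & arbitrary, $n\to\infty$ & $[1.5,\,1.733]$ & exactly $\gamma$ & Thms.~\ref{thm:cs}, \ref{thm:weights}\\
\bottomrule
\end{tabular}
\medskip
\caption{Optimal ratios of picking orders. In the first two rows, the computations of~\cite{FH} suggested the upper bound $1.543$.}
\label{tab:results}
\end{table}

\parhead{The rate budget.} An agent who picks near the end of the draft risks a very costly chore, so she must pick less often before that. The frequencies of all agents add up to one, which limits the total relief that can be granted. We show that the relief needed for different late turns \emph{adds up} (Lemma~\ref{lem:charges}). This rules out $3/2$, and even $1.526$.

\parhead{One bottleneck.} At the ratio $1.527$, the natural construction fails only when about $2.6n$ chores remain (Figure~\ref{fig:dip}). For the chore share this obstruction cannot be avoided, and it determines $\gamma$. For the MMS it can be removed by changing the turns of about four percent of the agents. Thus no analysis through the chore share can reach the optimal MMS ratio. We locate that ratio within $0.001$, but we do not obtain a closed form for it.

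\parhead{Related work.} Liu, Sidney and van Vliet~\cite{LSV} proved $\rho_n\le5/3$, and $\rho_n\ge3/2$ for large $n$; see~\cite{Epstein} for a recent account. Aziz, Li and Wu~\cite{ALW} obtained $5/3$ for chores. The closest work is that of Feige and Huang~\cite{FH}, who proved the bounds $8/5$ and $1.733$ and also the lower bound $3/2$. They studied \emph{ridge} orders, whose last $2n$ turns form a snake, and our Definition~\ref{def:ridge} is a version of their construction. To the best of our knowledge, the count of frequencies that gives the barrier $1.524\ldots$ within the class of ridge orders is also theirs. Linearly growing quotas were used for goods by Amanatidis, Birmpas and Markakis~\cite{ABM}.

The plan of our lower bound has a parallel in the work of Anholcer, Bartkowiak, Bosek and Grytczuk~\cite{ABBG} on EFX drafts of goods with Borda values. They express the worst case of a fixed order through a walk, and add the resulting inequalities so that unknown potentials cancel. What remains is a budget to which individual turns are charged. We use no theorem of theirs. Our analogues of the unknown potentials are the picking frequencies, and the sum runs over all agents instead of a pair.

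\section{The model and the cost of a word}\label{sec:model}

\subsection{Model}
There are $m$ chores and $n$ agents, with nonnegative additive costs and with entitlements $b_i>0$ that sum to $1$. Entitlements are $1/n$ unless stated otherwise. For an agent with entitlement $b$, we list her costs as $c_1\ge\dots\ge c_m$, put $c_j=0$ for $j>m$, and write $c(X)=\sum_{j\in X}c_j$. Her shares are
\begin{gather*}
\MMS=\min_{(Y_1,\dots,Y_n)}\max_kc(Y_k),\qquad
\APS=\max_p\min_{Y:\,p(Y)\ge b}c(Y),\\
\CS=\max\bigl\{b\,c([m]),\ c_1,\ c_{\lfloor1/b\rfloor}+c_{\lfloor1/b\rfloor+1}\bigr\}.
\end{gather*}
Here $(Y_1,\dots,Y_n)$ ranges over partitions of $[m]$, and $p$ over nonnegative price vectors of sum $1$. We have $\CS\le\APS$, and $\APS\le\MMS$ when $b=1/n$~\cite{FH}.

A picking order is a \emph{word} in $[n]^m$, and every picker takes a cheapest remaining chore. We read words backwards: \emph{slot} $j$ is the turn at which $j$ chores remain, and $X_i$ is the set of slots of agent $i$. The cheapest of $j$ chores costs at most $c_j$, and the chore taken in slot $j$ costs exactly $c_j$ if all agents have the same costs. So the worst cost for the owner of a set $X$ of slots is
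\begin{equation}\label{eq:abel}
c(X)=\sum_{j=1}^m(c_j-c_{j+1})\,|X\cap[j]|.
\end{equation}
The \emph{MMS ratio} of a word is the supremum of $c(X_i)/\MMS$ over all $i$ and all nonzero $c$. The APS and CS ratios are defined likewise. Thus $\rho_n$ is the supremum over $m$ of the least MMS ratio of a word in $[n]^m$, and similarly for $\gamma_n$.

\begin{remark}[Ordinal algorithms]\label{rem:ordinal}
An ordinal schedule is a partition $(X_1,\dots,X_n)$ of the ranks of the jobs, and the optimal makespan is the MMS. Hence $\rho_n$ is the optimal ratio of deterministic ordinal scheduling on $n$ machines. A deterministic allocation algorithm that sees only rankings also outputs such a partition when all rankings coincide, so it cannot beat $\rho_n$ either.
\end{remark}

\begin{lemma}[Large chores are few]\label{lem:few}
Consider an agent with entitlement $b$.
\begin{enumerate}
\item If $\CS\le1$, then $b\,c([m])\le1$, $c_1\le1$, and $c_j\le1/2$ whenever $bj>1$.
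\item If $\APS\le1$, then moreover $c_j\le1/3$ whenever $bj>2$.
\item If $\APS\le1$, $j\le j'$ and $b(2j+j')>3$, then $c_j\le3/4$ or $c_{j'}\le1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition. In the other parts we may assume that the indices are at most $m$. For (b), price the first $j$ chores at $1/j$; a set of price at least $b$ contains three of them. For (c), give weight $3$ to the first $j$ chores and weight $1$ to the next $j'-j$, and take prices proportional to the weights. A set of price at least $b$ has weight at least $4$. It contains four chores of $[j']$, or two chores of $[j']$ one of which is in $[j]$. If both inequalities failed, every such set would cost more than $1$.
\end{proof}

\subsection{Constants}
For a target ratio $3/2<\rho\le\gamma$ we write
\begin{gather*}
a=\rho-1,\qquad\kappa=\frac2a-1,\qquad\mu=\frac{2a-1}\rho,\qquad y_*=\frac4\rho,\\
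D(y)=y-2-\frac{y-1}\kappa,\qquad G=2a-1+a\ln\frac\rho a+2a\ln\frac\rho{2a}.
\end{gather*}
In the construction of Section~\ref{sec:ridge}, $G$ will be the limiting average rate at which the agents can pick, and $D$ the shortage of pickers at the bottleneck. We need two sets of values, rounded here to six decimals.
\[
\begin{array}{c|ccccc}
\rho&\kappa&\mu&y_*&\ln(\rho/a)&G\\\hline
1.526&2.802281&0.034076&2.621232&1.065104&1.003543\\
1.527&2.795066&0.035363&2.619515&1.063860&1.005385
\end{array}
\]

\section{The rate budget}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
If $n\ge7000$, then $\rho_n>1.526$.
\end{theorem}

Throughout this section $\rho=1.526$ and $n\ge7000$, and we suppose that for every $m$ some word has MMS ratio at most $\rho$. Pass to a sequence of lengths $m\to\infty$ along which the owners of the slots $1,\dots,3n$ do not change and each $n|X_i|/m$ converges to a \emph{rate} $r_i$. Call $\delta_i=\rho-r_i$ the \emph{relief} of agent $i$. The rates are unknown, but they sum to $n$. This gives the \emph{rate budget}
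\begin{equation}\label{eq:budget}
\sum_i\delta_i=(\rho-1)n.
\end{equation}

Fix an agent and drop her index. Let $nx_1<nx_2<\cdots$ be her slots in $[3n]$, with $x_0=0$, and with $x_k=\infty$ if she has fewer than $k$ of them. Put $N(y)=|\{k\ge1:x_k\le y\}|$. Her \emph{walk} is $N(y)-\rho y$, and its height after the $k$-th step is $h_k=k-\rho x_k$.

\begin{lemma}[Tests]\label{lem:test}
Let $1\ge d_1\ge\dots\ge d_s>d_{s+1}=0$, let $x_k\le z_k<\infty$ for $k\in[s]$, and put $V=\sum_{k=1}^s(d_k-d_{k+1})z_k$. Give chore $j$ the cost $d_k$ if $nx_{k-1}<j\le nx_k$. If these $nx_s$ chores fit into $n$ unit bins, then
\begin{equation}\label{eq:test}
\sum_{k=1}^sd_k+r(1-V)\le\rho,\quad\text{or equivalently}\quad
\delta(1-V)\ge\sum_{k=1}^s(d_k-d_{k+1})(k-\rho z_k).
\end{equation}
They do fit if $V\le1$ and each term of $1,d_1,\dots,d_s$ is an integer multiple of the next one.
\end{lemma}
\begin{proof}
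Since $V$ is nondecreasing in each $z_k$ and $r\ge0$, we may assume $z_k=x_k$. The specified chores then have total cost $nV\le n$. Give every other chore the cost $\sigma=n(1-V)/m$, which is at most $d_s$ for large $m$. Adding these chores one at a time to a least loaded bin shows that $\MMS\le1+\sigma$. The agent pays $\sum_kd_k+\sigma(|X|-s)$, and $m\to\infty$ gives the first inequality. The second is a rearrangement.

For the last claim, pack the chores in decreasing order of cost. The free space in every bin is always a multiple of the current cost, so the packing cannot get stuck.
\end{proof}

We call this the \emph{test} $(d_1,\dots,d_s)$, with $z_k=x_k$ unless stated otherwise. The empty test gives $\delta\ge0$. If $\sum_kd_k>\rho$, the chores cannot fit. So the tests $(1,1)$, $(\frac12,\frac12,\frac12,\frac12)$, $(\frac13,\frac13,\frac13,\frac13,\frac13)$, $(1,\frac13,\frac13)$ and $(1,\frac15,\frac15,\frac15)$ give
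\begin{equation}\label{eq:forbidden}
x_2>1,\qquad x_4>2,\qquad x_5>3,\qquad2x_1+x_3>3,\qquad4x_1+x_4>5.
\end{equation}
In particular, every agent owns exactly one of the slots $1,\dots,n$.

\begin{definition}[Charges]
The \emph{charge} of the slot $nx$ is
\[
\pi(x)=\frac{k-\rho x}{k-x}=\rho-\frac{ka}{k-x}\qquad\text{if }k-1<x<k/\rho\text{ with }k\in\{1,2\},
\]
and $\pi(x)=0$ otherwise. Let $y_0=2+1/(\kappa-1)=2.55485\ldots$ be the zero of $D$, and call $[y_0,y_*)$ the \emph{window}. Its length $\omega$ lies between $0.06637$ and $0.0664$. The \emph{excess} of an agent is
\[
E=\int_{y_0}^{y_*}\max\{N(y)-N^0(y),0\}\,dy,\qquad\text{where }N^0(y)=2+\mathbf 1\bigl[1+\kappa(1-x_1)\le y\bigr].
\]
\end{definition}

A single slot forces a relief equal to its charge. The next lemma says that an agent gets no discount for several slots. The reason is that a combined test leaves less free space $1-V$ than its parts do.

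\begin{lemma}[Charges add up]\label{lem:charges}
Every agent satisfies $\delta\ge\sum_k\pi(x_k)+2.7E$.
\end{lemma}
\begin{proof}
By~\eqref{eq:forbidden}, $N\le4$ on the window. Since $(y_0-1)/\kappa=y_0-2$, we have $N^0=3$ on the whole window if $x_1\ge0.4452$. Note also that $2.7\omega<0.18$, and that $\pi\le2-\rho=0.474$ on $(1,2]$.

\emph{Case 1: $x_3<2/\rho$.} Then $x_1>0.84$ by~\eqref{eq:forbidden}, so $\pi(x_1)=0$ and $E\le\omega$. The right side is at most $2\cdot0.474+0.18<1.2$. The test $(\frac12,\frac12,\frac12)$ gives $r\le0.026/(1-1/\rho)<0.08$, so $\delta>1.4$.

From now on $x_3\ge2/\rho$, so only $x_1$ and $x_2$ can be charged.

\emph{Case 2: $E=0$.} If at most one slot is charged, use the empty test, the test $(1)$ or the test $(\frac12,\frac12)$. If both are, then $x_1+x_2<3/\rho<2$. The test $(1,\frac12)$ and $x_2>1$ give
\[
\delta\ge\frac{h_1+h_2}{2-x_1-x_2}\ge\frac{h_1}{1-x_1}+\frac{h_2}{2-x_2}=\pi(x_1)+\pi(x_2).
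\]

\emph{Case 3: $E>0$ and $x_4\ge y_*$.} Put $u=1-x_1$. The excess comes from points $y$ with $N(y)=3$ and $N^0(y)=2$, and these lie in $[x_3,1+\kappa u)$. Hence
\[
x_1<0.4452,\qquad x_3<y_*,\qquad E\le\omega,\qquad x_3\le1+\kappa u-E.
\]
Also $2u<x_3-1$ by~\eqref{eq:forbidden}, so $u<0.811$.

Suppose that $x_2<2/\rho$. The test $(1,\frac13,\frac15)$ then has $V=\frac23x_1+\frac2{15}x_2+\frac15x_3<0.996$. Packing each of the three sizes separately uses at most $nV+2\le n$ bins. This is impossible, because $1+\frac13+\frac15>\rho$. So $\pi(x_2)=0$.

Now apply the test $(1,\frac14,\frac14)$ with $z_3=1+\kappa u-E$. Here $4(1-V)=0.104u/a+E$, so $r\le0.104/(0.104u/a+E)$. Therefore
\[
\delta-\pi(x_1)=\frac au-r\ge\frac{(a/u)E}{0.104u/a+E}\ge\frac{0.648E}{0.161+0.067}\ge2.7E.
\]

\emph{Case 4: $x_4<y_*$.} Put $z=\max\{x_4,y_0\}$. By~\eqref{eq:forbidden}, $4x_1+z>5$, so $x_1>0.594$. Hence $N^0=3$ on the window, $E=y_*-z$ and $4-\rho z=\rho E$.

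If both $x_1$ and $x_2$ are charged and $x_2<1.25$, the test $(1,\frac12)$ gives $r\le0.052/(0.75-1/\rho)<0.55$. Then $\delta>0.97$, while the right side is at most $\pi(0.594)+0.474+0.18<0.89$.

Otherwise use one of the following tests, with $z_4=z$.
\[
\begin{array}{l|l|l|l}
\text{charged}&\text{test}&\text{conclusion}&F\\\hline
\text{neither}&(\frac13,\frac13,\frac13,\frac13)&\delta F\ge\rho E&3-z\\[2pt]
x_2&(\frac12,\frac12,\frac14,\frac14)&\delta F\ge h_2+\rho E&4-x_2-z\\[2pt]
x_1&(1,\frac16,\frac16,\frac16)&\delta F\ge5h_1+\rho E&6-5x_1-z\\[2pt]
\text{both}&(1,\frac14,\frac18,\frac18)&\delta F\ge6h_1+h_2+\rho E&8-6x_1-x_2-z
\end{array}
\]
In each row $F=(1-V)/d_4$. It is positive, because $z<4/\rho$, a charged $x_k$ is below $k/\rho$, and $\rho>3/2$. So the tests apply.

We claim that $F<0.565$. In the first two rows $F\le3-y_0<0.446$. In the third, $4x_1+z>5$ gives $F<1-x_1<0.406$. In the fourth it gives $F<(1+z)/2-x_2<0.561$, since $x_2\ge1.25$. Consequently $\rho/F>2.7$. Moreover $F<2-x_2$ if $x_2$ is charged, and $F<5(1-x_1)$ if $x_1$ is charged. Dividing the conclusion by $F$ proves the lemma.
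\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We sum Lemma~\ref{lem:charges} over the agents. Integration gives $\int_0^2\pi=\rho-G$. The function $\pi$ is nonincreasing on $(0,1]$ and on $(1,2]$, with suprema $1$ and $0.474$. So the total charge is
\[
\sum_{j\le2n}\pi(j/n)\ge(\rho-G)n-1.474.
\]
For $y$ in the window, $\sum_iN_i(y)=\lfloor ny\rfloor$. The numbers $1-x_1$ of the agents are $0,\frac1n,\dots,\frac{n-1}n$, so $\sum_iN_i^0(y)\le2n+n(y-1)/\kappa+1$. Hence
\[
\sum_iE_i\ge\int_{y_0}^{y_*}\bigl(nD(y)-2\bigr)\,dy=\Bigl(1-\frac1\kappa\Bigr)\frac{\omega^2}2n-2\omega\ge0.001416n-0.133.
\]
The budget~\eqref{eq:budget} now yields $(G-1)n\ge0.003823n-1.84$. Since $G-1<0.003544$, this forces $n<7000$, a contradiction.
\end{proof}

\section{Staircases and the ridge}\label{sec:ridge}

By~\eqref{eq:abel}, an agent is protected by upper bounds on the numbers $|X\cap[j]|$. So we construct such bounds instead of words.

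\begin{lemma}[From quotas to words]\label{lem:quota}
Let $q_1,\dots,q_n$ be nondecreasing functions from $[m]$ to the nonnegative integers, with $\sum_iq_i(j)\ge j$ for all $j$. Then some word satisfies $|X_i\cap[j]|\le q_i(j)$ for all $i$ and $j$.
\end{lemma}
\begin{proof}
Assign the slots in increasing order. When slot $j$ is reached, only $j-1$ slots have owners, so some agent $i$ has fewer than $q_i(j)$. Give the slot to her.
\end{proof}

\subsection{Safe staircases}
\begin{definition}[Staircases]\label{def:stairs}
A \emph{staircase} of \emph{rate} $r$ for the ratio $\rho$ is one of the following functions of $y>0$:
\begin{align*}
\text{type 1:}\quad N(y)&=\lfloor ry+\rho-r\rfloor,&&0<r\le\rho,\\
\text{type 2:}\quad N(y)&=\lfloor ry+2(\rho-r)\mathbf 1[y>1]\rfloor,&&1\le r\le\rho,\\
\text{type 3:}\quad N(y)&=\lfloor ry+3(\rho-r)\mathbf 1[y>2.1]\rfloor,&&1\le r\le\rho.
\end{align*}
For $\rho=1.527$ there is one more type. Call $u$ \emph{critical} if $u\le0.5846$ and $2.035+u<1+\kappa u$; this implies $u>0.5765$. For a critical $u$ put
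\[
x=2.035+u,\qquad r=\frac{0.108}{2u-1.035},\qquad e=1-r(1-u),\qquad e'=3-rx,
\]
and define
\[
\text{type 4:}\quad N(y)=\bigl\lfloor ry+e\,\mathbf 1[y\ge1-u]+(e'-e)\mathbf 1[y\ge x]\bigr\rfloor.
\]
\end{definition}

In type 4 we have $0.8<r<0.92$, so $e>0.6$ and $e'<1$. Criticality gives $2u-1.035=1+3u-x>(3-\kappa)u=0.108u/a$, so $r<a/u$. It also gives $x-1+u<2u/a$, so $e'-e=2-r(x-1+u)>0$. The first three steps of this staircase are at $1-u$, at $1-u+1/r<1.7$, and at $x$.

All staircases are nondecreasing and satisfy $N(1)\le1$. For $1\le\lambda\le1.02$ define the \emph{stretch} $N^\lambda$ by $N^\lambda(y)=N(\lambda y)$ for $y>1$ and $N^\lambda(y)=\min\{1,N(\lambda y)\}$ for $y\le1$. Until Section~\ref{sec:weights} we need only $\lambda=1$, where $N^\lambda=N$.

\begin{lemma}[Safety]\label{lem:safe}
Suppose that an agent with entitlement $b$ has $|X\cap[j]|\le N^\lambda(bj)$ for all $j$. Then $c(X)\le\lambda\rho\cdot\CS$ if $N$ has type $1$ or $2$, and $c(X)\le\lambda\rho\cdot\APS$ for all four types.
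\end{lemma}
\begin{proof}
Scale the relevant share to $1$, and use~\eqref{eq:abel} and Lemma~\ref{lem:few}. In the bound on $|X\cap[j]|$, the linear term $\lambda rbj$ contributes $\lambda rb\,c([m])\le\lambda r$ to $c(X)$. A constant $t\ge0$ added from index $j$ onwards contributes $tc_j$. It suffices to show that the constants contribute at most $\rho-r$.

For type 1 this follows from $c_1\le1$. For type 2 we have $N^\lambda(y)\le\lambda ry$ whenever $y\le1$, since $r\ge1$. So the constant is needed only when $bj>1$, and there $c_j\le1/2$. For type 3 the constant appears only when $bj>2.1/\lambda>2$, and there $c_j\le1/3$.

For type 4 the constants contribute $ec_j+(e'-e)c_{j'}$, where $j\le j'$, $bj>0.4$ and $bj'>2.5$. If $c_{j'}\le1/4$, this is at most $(3e+e')/4$. Otherwise $c_j\le3/4$ and $c_{j'}\le1/3$, so it is at most $(5e+4e')/12$, which is at most $(3e+e')/4$ because $e'\le4e$. Finally,
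\[
r+\frac{3e+e'}4=\frac32+\frac{r(1+3u-x)}4=1.527.\qedhere
\]
\end{proof}

For staircases $N_1,\dots,N_n$ put $S(j)=\sum_iN_i(j/n)$. We say that the family \emph{covers} if $S(j)\ge j$ for every integer $j\ge1$. By Lemmas~\ref{lem:quota} and~\ref{lem:safe}, a covering family gives words of every length with ratio at most $\rho$. Since $S(j)$ is an integer, it is enough to prove $S(j)>j-1$.

\subsection{The ridge}
\begin{definition}[Ridge family]\label{def:ridge}
Put $u_i=(n-i)/n$ and $t_i=(i-1)/n$. If $u_i>a/\rho$, agent $i$ gets the staircase of type 1 and rate $a/u_i$. If $t_i>2a/\rho$, she gets the staircase of type 2 and rate $2a/t_i$. Otherwise she is \emph{free} and gets $\lfloor\rho y\rfloor$.
\end{definition}

The first two cases exclude each other, as $u_i+t_i<1<3a/\rho$. The free staircase is the case $r=\rho$ of Definition~\ref{def:stairs}, so it is safe for the chore share; when we speak of agents of a given type, we leave the free agents out. The free agents are the integers in $[n/\rho,2an/\rho+1]$, so there are at least $\lfloor\mu n\rfloor+1$ of them.

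For $y>2$ put $A=a(y-1)$, $B=2a(y-2)$, and
\[
P_y(s)=\frac A{\max\{A,s-\rho\}},\quad Q_y(s)=\frac B{\max\{B,s-2\rho\}},\quad M(y)=\sum_{1\le k\le\rho y}\bigl(P_y(k)+Q_y(k)-1\bigr).
\]
The function $P_y+Q_y-1$ is nonincreasing and equals $\mu$ at $s=\rho y$. So all terms of $M$ are positive.

\begin{lemma}[Counting the ridge]\label{lem:ridge}
In the ridge family, $N_i(i/n)\ge1$ and $N_i((2n+1-i)/n)\ge2$; hence $S(j)\ge j$ for $j\le2n$. If $y>2$ and $1\le k\le\rho y$, at least $n(P_y(k)+Q_y(k)-1)$ agents have $N_i(y)\ge k$; hence $S(j)\ge nM(j/n)$ for $j>2n$.
\end{lemma}
\begin{proof}
An agent of type 1 has $N_i(y)=\lfloor\rho+a(y-1)/u_i\rfloor$, which is $1$ at $1-u_i$ and at least $2$ at $1+u_i$. An agent of type 2 has $N_i(t_i)=\lfloor2a\rfloor=1$. For $y>1$ she has $N_i(y)=\lfloor2\rho+2a(y-2)/t_i\rfloor$, which is $2$ at $2-t_i$. A free agent has $\rho(1-u_i)\ge1$ and $\rho(2-t_i)\ge2$. This proves the first claim.

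The same formulas show that $N_i(y)\ge k$ whenever $u_i\le P_y(k)$ and $t_i\le Q_y(k)$. The first condition holds for at least $nP_y(k)$ agents, and the second for at least $nQ_y(k)$.
\end{proof}

Two consequences of the definitions will be used repeatedly:
\begin{align}
M(y)&=2+(y-1)/\kappa=y-D(y)&&(2<y<y_*),\label{eq:before}\\
P_y(4)+Q_y(4)-1&\ge\mu+y-y_*&&(y_*\le y\le2.65).\label{eq:after}
\end{align}
Indeed, \eqref{eq:after} is an equality at $y_*$, and in this range $Q_y(4)=a(y-2)/(2-\rho)$ has slope greater than $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=5cm,y=7cm]
\fill[red!30] (2.557,0)--(2.6195,-0.0401)--(2.6195,0)--cycle;
\draw[->,gray] (2,0)--(4.05,0) node[right,black]{\scriptsize $y$};
\draw[->,gray] (2,-0.06)--(2,0.4) node[above,black]{\scriptsize $M(y)-y$};
\foreach \v in {0,0.1,0.2,0.3}{\node[left] at (2,\v){\scriptsize $\v$};}
\draw[thick,blue!70!black] (2,0.358)--(2.6195,-0.0401)--(2.6195,-0.0047)--(2.8975,0.186)--(3.274,0.024)--(3.274,0.059)--(3.795,0.197)--(3.846,0.192)--(3.929,0.139);
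\foreach \v/\k in {2.6195/4,3.274/5,3.929/6}{\node[below] at (\v,-0.04){\scriptsize $\k/\rho$};}
\end{tikzpicture}
\caption{The surplus of the ridge for $\rho=1.527$, starting at $y=2$. It is negative only near $y_*=4/\rho$.}
\label{fig:dip}
\end{figure}

\begin{lemma}[Beyond the bottleneck]\label{lem:tail}
Let $\rho=1.527$. Then:
\begin{enumerate}
\item $M(y)\ge y$ for $2.65\le y<5/\rho$;
\item $M(y)\ge y+0.058$ for $5/\rho\le y<9/\rho$;
\item $M(y)\ge Gy+0.007+\mu(1-\theta)$ for $y\ge9/\rho$, where $\theta=\rho y-\lfloor\rho y\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $k$, both $P_y(k)$ and $Q_y(k)$ are concave in $y$. So $M$ is concave between consecutive multiples of $1/\rho$, and at each multiple it jumps up by $\mu>0.035$. Thus (a) and (b) follow from these values, rounded to four decimals.
\[
\begin{array}{c|cccccc}
&2.65&5/\rho&6/\rho&7/\rho&8/\rho&9/\rho\\\hline
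y&2.6500&3.2744&3.9293&4.5842&5.2390&5.8939\\
\text{left limit of }M&2.6662&3.2984&4.0687&4.6545&5.3194&6.0187
\end{array}
\]

For (c), let $f=P_y+Q_y-1-\mu$ on $[0,\rho y]$, and $f=0$ beyond. This function is continuous. It becomes convex if we add the hinges $(s-\rho-A)_+/A$ and $(s-2\rho-B)_+/B$. The trapezoid rule with unit steps overestimates the integral of a convex function, and its error on $(s-s_0)_+$ is at most $1/8$. Hence
\[
\frac{1-\mu}2+\sum_{k\ge1}f(k)\ge\int_0^{\rho y}f-\frac1{8A}-\frac1{8B}.
\]
Direct integration gives $\int_0^{\rho y}(P_y+Q_y-1)=Gy+C$, where
\[
C=3\rho-5a-a\ln\frac\rho a-4a\ln\frac\rho{2a}>0.6038.
\]
Since $M(y)=\mu\lfloor\rho y\rfloor+\sum_{k\ge1}f(k)$, we obtain
\[
M(y)-\mu(1-\theta)\ge Gy+C-\frac{1+\mu}2-\frac1{8A}-\frac1{8B}.
\]
For $y\ge9/\rho$ the three subtracted terms are below $0.5177$, $0.0485$ and $0.0305$.
\end{proof}

\section{The chore share}\label{sec:cs}

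\begin{theorem}[The exact constant]\label{thm:cs}
We have $\gamma_n\le\gamma$ for every $n$, and $\gamma_n\to\gamma$ as $n\to\infty$.
\end{theorem}
\begin{proof}
A calculation gives
\[
D(y_*)=\frac{3\rho^2-15\rho+16}{\rho(3-\rho)},
\]
which is positive for $3/2<\rho<\gamma$ and zero for $\rho=\gamma$.

\emph{Upper bound.} Take the ridge family for $\rho=\gamma$. By Lemma~\ref{lem:ridge} it covers if $M(y)\ge y$ for all $y>2$. For $y<y_*$ this follows from~\eqref{eq:before}, because $D$ is increasing. For $y_*\le y\le2.65$ the first three terms of $M$ sum to at least $y_*$, and~\eqref{eq:after} supplies the rest. For $y\ge2.65$ it follows from Lemma~\ref{lem:tail}, because the terms of $M(y)$ and their number are nondecreasing in $\rho$. All staircases of the ridge are safe for the chore share.

\emph{Lower bound.} Fix $3/2<\rho<\gamma$, let $n$ be large, and suppose that a word of length $3n$ has CS ratio at most $\rho$. Put $j=\lceil ny_*\rceil-1$ and $y=j/n\in(2,y_*)$. We use three cost vectors with $\CS\le1$; unspecified costs are zero.

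Cost $1$ on the first $n$ chores shows that every agent owns exactly one slot in $[n]$. Cost $1/y$ on the first $j$ chores shows that every agent owns at most $\rho y<4$ slots in $[j]$. Now suppose that an agent owns three slots in $[j]$, the first being $n(1-u)$ with $u>0$. Give cost $1$ to the first $n(1-u)$ chores, and cost $d=\min\{1/2,u/(y-1+u)\}$ to the other chores of $[j]$. Then $1+2d\le\rho$, which means $u\le(y-1)/\kappa$.

So at most $n(y-1)/\kappa+1$ agents own three slots in $[j]$, and counting the slots gives $D(y)\le1/n$. This fails for large $n$, since $D(y)\to D(y_*)>0$.
\end{proof}

\section{Repairing the ridge}\label{sec:upper}

\begin{theorem}[Upper bound]\label{thm:upper}
For all $n$ and $m$, some word in $[n]^m$ has APS ratio at most $1.527$. In particular, $\rho_n\le1.527$.
\end{theorem}

In this section $\rho=1.527$. The ridge has spare rate $G-1>0.00538$ per agent, and we spend it at the bottleneck. Some free agents take their fourth step earlier, and some agents of type 1 take their third step earlier. Both groups pay with a lower rate.

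\begin{definition}[Repaired family]\label{def:repair}
Start from the ridge family, and let $q=\lfloor0.035n\rfloor$.
\begin{enumerate}
\item Give $q$ free agents the staircases of type 3 with rates $r_\ell=1.304+5.33\ell/n$, for $\ell=1,\dots,q$.
\item Unless $n=12$, give each agent with a critical $u_i$ the staircase of type 4 with $u=u_i$.
\end{enumerate}
\end{definition}

Since $q\le\lfloor\mu n\rfloor$, at least one free agent remains. Fewer than $0.0081n+1$ agents have type 4. For a modified agent, let $\tau>0$ be her old rate minus her new rate.

\begin{lemma}[The repair is affordable]\label{lem:afford}
Every modified agent has $\tau<0.223$, and these losses sum to at most $0.00538n$.
\end{lemma}
\begin{proof}
The losses of type 3 are $0.223-5.33\ell/n$, with sum $0.223q-2.665q(q+1)/n$. A loss of type 4 is $\tau(u)=a/u-0.108/(2u-1.035)$. On $[0.5765,0.5846]$ we have $0<\tau'<14$, and $\tau(0.5765)<0$, $\tau(0.5846)<0.097$. Bound the largest loss of type 4 by $0.097$, and each other one by $n$ times the integral of $14(u-0.5765)$ over $[u_i,u_i+1/n]$. Their sum is at most $0.097+7(0.0081)^2n\le0.097+0.00046n$.

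If $q\ge1$, the inequality of arithmetic and geometric means gives
\[
0.00492n+\frac{2.665q(q+1)}n\ge0.229\sqrt{q(q+1)}\ge0.229(q+0.4)\ge0.223q+0.097,
\]
which is the required bound. If $q=0$, then $n\le28$ and at most one agent has type 4. The only fraction in $(0.5765,0.5846]$ with denominator at most $18$ is $7/12$. So if this agent exists, then $n\ge19$, and $0.097<0.00538n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that the repaired family covers. Fix $j\ge1$ and put $y=j/n$.

\emph{Step 1: $y\le1$.} We need $j$ agents with $N_i(y)\ge1$. All agents except those of type 3 still have $N_i(i/n)\ge1$. So the agents $1,\dots,j$ will do if $y<1/\rho$, when none of them has type 3. They will also do if $y\ge0.77$, when $1.304y>1$.

For $1/\rho\le y<0.77$, take the $\lceil n/\rho\rceil-1$ agents of types 1 and 4, one free agent, and the agents with $2a/\rho<t_i\le2ay$. The last group has type 2. Since $2a>1$ and $2ay<1$, it has at least $\lfloor j-n/\rho\rfloor=j-\lceil n/\rho\rceil$ members.

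\emph{Step 2: $1<y\le2$.} Everybody has $N_i(y)\ge1$, and we need $j-n$ agents with $N_i(y)\ge2$. By Lemma~\ref{lem:ridge}, the agents $i>2n-j$ will do if $y<2/\rho$, when all of them have type 2. They will also do if $y\ge1.7$, when every modified agent has made her second step.

In the remaining range $2/\rho\le y<1.7$, all free agents and all agents of type 2 have $N_i(y)\ge2$. An agent of type 1 has $N_i(y)\ge2$ if
\[
u_i\le\frac a{2-\rho}(y-1)=\frac a\rho+\frac a{2-\rho}\Bigl(y-\frac2\rho\Bigr),\qquad\text{where }\frac a{2-\rho}>1.1.
\]
If $y<1.54$, take one free agent and all agents of type 2, which makes $\lceil2n/\rho\rceil-n$ agents. Add those with $a/\rho<u_i\le a/\rho+y-2/\rho$. They have type 1, because $u_i<0.576$, and there are at least $j-\lceil2n/\rho\rceil$ of them. If $y\ge1.54$, the agents of type 3 also have $N_i(y)\ge2$. Take all agents with $u_i\le1.1(y-1)$ except those of type 4. Their number exceeds $1.1(j-n)-0.0081n-1>j-n-1$.

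\emph{Step 3: $2<y<y_*$.} Everybody has $N_i(y)\ge2$. If $y\le2.1$, every agent with $u_i\le0.35<1/\kappa$ has $N_i(y)\ge3$, unless she has type 3. So $S(j)\ge(2+0.35-0.035)n>j$.

Let $y>2.1$. The free agents and the agents of types 2 and 3 have $N_i(y)\ge3$. If $n\ne12$, every other agent with $u_i\le0.5846$ makes her third step at $\min\{1+\kappa u_i,2.035+u_i\}$. Hence $N_i(y)\ge3$ whenever
\[
u_i\le U:=\max\Bigl\{\frac{y-1}\kappa,\ y-2.035\Bigr\}=y-2-\min\{D(y),0.035\};
\]
here we used $U<0.5846$. This holds for $n=12$ too, since then $y\le31/12$ and $U=(y-1)/\kappa$. So at least $nU$ agents have made a third step.

The $\ell$-th agent of type 3 has $N_i(y)\ge4$ if $r_\ell v\le3\rho-4=0.581$, where $v=3-y$. If $\ell/n\le D(y)$, then $r_\ell\le1.304+5.33D(y)\le2.8202-3.423v$, and so
\[
r_\ell v\le\frac{2.8202^2}{4\cdot3.423}<0.581.
\]
Thus more than $n\min\{D(y),0.035\}-1$ agents have made a fourth step. Adding the counts gives $S(j)>j-1$.

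\emph{Step 4: $y_*\le y<5/\rho$.} Every agent of type 3 has $N_i(y)\ge4$, and her value in the ridge was $4$. Every agent of type 4 had value at most $3$ in the ridge. So no fourth step has been lost.

If $y<2.65$, then $n\ne12$, and every agent with $u_i\le0.5845$ has made her third step. By Lemma~\ref{lem:ridge} and~\eqref{eq:after},
\[
S(j)/n\ge2.5845+\mu+y-y_*>y.
\]
If $y\ge2.65$, all agents of type 4 have $N_i(y)\ge3$. So nobody is below her value in the ridge, and Lemmas~\ref{lem:ridge} and~\ref{lem:tail}(a) give $S(j)\ge j$.

\emph{Step 5: $y\ge5/\rho$.} For type 3, the value $\lfloor\rho y\rfloor$ has been replaced by $\lfloor\rho y-\tau(y-3)\rfloor$. For type 4, put $x^\circ=1+\kappa u$, so that $2.6<x<x^\circ<y$. The value $\lfloor3+(a/u)(y-x^\circ)\rfloor$ has been replaced by $\lfloor3+r(y-x)\rfloor$. In both cases the argument of the floor has dropped by at most $\tau(y-2.6)$.

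If $y<9/\rho$, this drop is below $1$, so every modified agent loses at most one step. By Lemma~\ref{lem:tail}(b),
\[
S(j)>j+0.058n-0.035n-0.0081n-1>j-1.
\]
If $y\ge9/\rho$, let $\theta=\rho y-\lfloor\rho y\rfloor$. An agent of type 3 loses at most $\tau(y-2.6)+1-\theta$ steps, and an agent of type 4 at most $\tau(y-2.6)+1$. By Lemmas~\ref{lem:tail}(c) and~\ref{lem:afford}, and since $q\le\mu n$,
\[
S(j)>n\bigl(Gy+0.007-0.00538(y-2.6)-0.0081\bigr)-1>j-1.\qedhere
\]
\end{proof}

\section{Unequal entitlements}\label{sec:weights}

With many agents, the same guarantees hold for any entitlements, even if a few of them are large. We group agents with nearly equal entitlements and give each group a covering family. A few of the smallest and largest agents absorb the rounding errors.

\begin{theorem}[Arbitrary entitlements]\label{thm:weights}
For every $\varepsilon>0$ there is $n_0$ such that the following holds for all $n\ge n_0$, all entitlements and all $m$. Some word has APS ratio at most $1.527+\varepsilon$, and some word has CS ratio at most $\gamma+\varepsilon$.
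\end{theorem}
\begin{proof}
For the APS use $\rho=1.527$ and the repaired families. For the CS use $\rho=\gamma$ and the ridge families. In both cases the family $N_1,\dots,N_g$ for $g$ agents covers, so $\sum_iN_i(z)\ge gz-1$ for every real $z>0$. All its members satisfy $N_i(0.95)\ge1$; for type 2 this holds because $0.95\cdot2a>1$. Fix $\eta>0$ such that $\lambda=(1+\eta)^2$ satisfies $\lambda\le1.02$ and $\lambda\rho\le\rho+\varepsilon$, and let $n$ be large.

\emph{The quotas.} Let $Z$ consist of the $\lceil n^{2/3}\rceil$ agents of least entitlement, together with all agents of entitlement below $n^{-2}$. Each has $b_i\le2/n$, and their total entitlement is $\beta=O(n^{-1/3})$. They get the constant quota $1$, and a single chore costs at most the chore share.

Let $T$ consist of the $\lceil n^{1/3}\rceil$ agents of greatest entitlement outside $Z$, or of all agents outside $Z$ if there are fewer. They get the staircase of type 2 and rate $2a$.

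Split the remaining agents into $K=O_\eta(\log n)$ classes, each with entitlements in an interval $[b,(1+\eta)b)$. A class of $g$ agents gets the family for $g$ agents, arranged so that a greater entitlement never has a later second step. Every agent $i\notin Z$ has the quota $q_i(j)=N_i^\lambda(b_ij)$.

Fix $j$, put $y_i=b_ij$, and call $q_i(j)-y_i$ the \emph{surplus} of $i$. By Lemmas~\ref{lem:quota} and~\ref{lem:safe}, it remains to show that the total surplus is nonnegative.

\emph{Local estimates.} Every agent with $0.95\le y_i\le1$ has nonnegative surplus. A member of $T$ always has surplus at least $-1$. If $y_i>1$, her quota is at least $2+\lfloor2a(y_i-1)\rfloor\ge1.02y_i$.

We claim that every class has total surplus at least $-1$, and at least $\eta\sum_iy_i-1$ if all its members have $y_i>1$. Put $z=\lambda bj$, so that $(1+\eta)y_i\le z\le\lambda y_i$ throughout the class. If $q_i(j)\ge N_i(z)$ for all members, their quotas sum to at least $gz-1\ge(1+\eta)\sum_iy_i-1$. Otherwise some member has $y_i\le1$ and $N_i(z)\ge2$. Then $z>1$, so all members have $1/\lambda<y_k<1+\eta$. Every member with $y_k>1$ has a greater entitlement than $i$, so $q_k(j)\ge N_k(z)\ge2$. In this case all surpluses in the class are nonnegative, and the claim follows.

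\emph{The total.} Let $y_Z=\max_{i\in Z}y_i$; agents outside $Z$ have $y_i\ge y_Z$. If $y_Z\le0.95$, the total surplus is at least $0.05n^{2/3}-|T|-K>0$.

If $0.95<y_Z\le1$, all members of $Z\cup T$ have nonnegative surplus. So has everybody else, unless a member of some class has $y_i>1$. In that case $T$ has $\lceil n^{1/3}\rceil$ members, all with $y_i>1$, and the total is at least $0.02n^{1/3}-K>0$.

If $y_Z>1$, then $j>n/2$, and all agents outside $Z$ have $y_i>1$. As $\eta<0.02$, the total is at least $\eta(1-\beta)j-\beta j-K>0$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}[The remaining digits]
Theorems~\ref{thm:lower} and~\ref{thm:upper} give $1.526<\rho_n\le1.527$ for $n\ge7000$. Does $\rho_n$ converge, and is its limit the root of an explicit equation?
\end{problem}

\begin{problem}[Few unequal agents]
Is the CS ratio $\gamma$ attainable for every vector of entitlements? Theorem~\ref{thm:weights} says nothing about small $n$, where we have not improved the bound $1.733$ of~\cite{FH}.
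\end{problem}

\end{document}
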